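\documentclass[11pt,journal,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{defn}{\bf Definition}
\newtheorem{thm}{\bf Theorem}
\newtheorem{rem}{\bf Remark}
\newtheorem{cor}{\bf Corollary}
\newtheorem{ex}{\bf Example}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Capacity Region of the MIMO Interference Channel to Within a Vanishing Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The capacity region of the two-user MIMO Gaussian interference channel (IC) is determined to within a gap that vanishes at high SNR. The numbers of antennas and the channel matrices are arbitrary. If the link from transmitter $i$ to receiver $j$ has SNR exponent $\alpha_{ij}$, then Han-Kobayashi coding with Gaussian inputs and no time sharing approaches the entire capacity region at a rate polynomial in the SNR, provided that $\alpha_{ii}\notin\{0,\alpha_{ij},\alpha_{12}+\alpha_{21}\}$ for both users. This sharpens the generalized degrees of freedom region of Karmakar and Varanasi, as well as the constant-gap approximation on which it rests. The result comes from a bound on the gap that holds at finite SNR, uniformly over all channel matrices. None of the three exclusions can be dropped. Moreover, on a channel with positive exponents and $\alpha_{11}=\alpha_{12}+\alpha_{21}$, Gaussian Han-Kobayashi coding remains bounded away from capacity even when time sharing and power control are allowed.
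\end{abstract}

\section{Introduction}

Exact capacity results for the Gaussian interference channel (IC) cover only particular regimes, such as strong interference \cite{HK,Sato}, noisy interference \cite{SKC,MK,AV} and their multi-antenna counterparts \cite{SCKP}. Elsewhere the channel is understood through approximations. Etkin, Tse and Wang \cite{ETW} located the capacity region of the single-antenna (SISO) IC to within one bit. For the MIMO IC, Telatar and Tse \cite{TT} and Karmakar and Varanasi \cite{KVgap} obtained gaps that depend only on the numbers of antennas.

From the latter result, Karmakar and Varanasi \cite{KV} derived the generalized degrees of freedom (GDoF) region of the MIMO IC. In that setting the four link strengths grow as arbitrary powers $\rho^{\alpha_{ij}}$ of a nominal SNR $\rho$. The GDoF region is the coefficient of $\log\rho$ in the capacity region, and the constant gap bounds the next term without identifying it.

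Later work has carried first-order and constant-gap results over to MIMO ICs with feedback \cite{AAW}, delayed channel knowledge \cite{MV} and partial channel knowledge \cite{DJ}. For the original channel, finer results are known in special cases. The SISO bounds of \cite{ETW} meet asymptotically at the symmetric rate point in some interference regimes, and Nam \cite{Nam} tightened the sum-rate bounds of the symmetric SISO IC at high SNR. To our knowledge, the constant gap has remained the best approximation to the whole region of the general MIMO IC. In the other direction, non-Gaussian inputs can improve on Gaussian ones at fixed powers \cite{AZ,Liu}. Wydaeghe \cite{Wyd} recently found a finite-SNR channel on which they beat Gaussian Han-Kobayashi (HK) coding even with time sharing and power control.

In this work we replace the constant gap by a vanishing one. We attach to every MIMO IC a number $\delta\le1$, which is small when certain signal-to-interference-plus-noise ratios (SINRs) are far from $0$ dB, whether above or below. We show that Gaussian HK coding without time sharing is within $c\,\delta^{1/3}$ of the capacity region, where $c$ depends only on the numbers of antennas. In the setting of \cite{KV} the gap tends to zero for all exponents outside six hyperplanes. We then show that the statement cannot be extended to all exponents, even for positive exponents and with time sharing.

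The achievable scheme is standard, except that the covariance matrices must be optimized instead of being fixed as in \cite{KV}. The new ingredient is the converse, which reads suitable covariance matrices off an arbitrary code. It uses a noisy copy of the input as a genie, as in \cite{TT}, but a much noisier one. It also replaces a non-Gaussian input by a Gaussian input with matching estimation error. That idea is familiar from MIMO wiretap channels \cite{BLPS,EU}, and Lemma~\ref{lem:match} gives a version that serves all the HK bounds at once.

Section~\ref{sec:model} presents the model and the tools. Section~\ref{sec:main} states the main results. Section~\ref{sec:square} evaluates them in closed form for square channel matrices. Section~\ref{sec:sharp} treats the excluded exponents, and Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

\emph{Notations:} Logarithms are natural, and $\{i,j\}=\{1,2\}$ whenever $i$ and $j$ denote users. We write $\ell(G)=\log\det G$ and $T[G]=TGT^\dagger$. Empty blocks are allowed, with $\ell=0$. The positive semidefinite order is denoted by $\preceq$, and $F\lesssim G$ means $F\preceq c'G$ for a constant $c'$. The constants in $\lesssim$ and $O(\cdot)$ depend only on the numbers of antennas, except in statements about $\rho\to\infty$, where they may also depend on the fixed channel matrices and exponents.

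For random sequences of length $n$, matrices act on each symbol, and entropies and mutual informations are divided by $n$. Differential entropy is shifted so that an i.i.d.\ $\CN(0,G)$ sequence has $h=\ell(G)$. We write $\Cov(V|U)$ for the error covariance matrix of $\mathbb E[V_t|U]$, averaged over $t$. With these conventions the maximum entropy bound reads $h(V|U)\le\ell(\Cov(V|U))$.

\section{Channel Model and Preliminaries}\label{sec:model}

\subsection{The MIMO IC}

Transmitter $i$ has $M_i$ antennas and receiver $i$ has $N_i$. The received signals are
\begin{equation}
Y_i=A_iX_i+B_jX_j+Z_i,\qquad A_i=\sqrt{\rho_{ii}}\,H_{ii},\quad B_i=\sqrt{\rho_{ij}}\,H_{ij},
\end{equation}
where the noises $Z_i$ are independent i.i.d.\ $\CN(0,I)$ sequences and each input has average power at most one. The matrices are fixed and known to all terminals. Unlike in \cite{KV}, they need not be generic or of full rank. The capacity region is denoted by $\mathcal C$. We put
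\begin{equation}
\Lambda_i=(I+B_i^\dagger B_i)^{-1},\qquad \Omega_i=I+B_jB_j^\dagger .
\end{equation}
Note that $\Lambda_i\preceq I$ and $B_i[\Lambda_i]\preceq I$.

\subsection{The HK coding scheme}

\begin{lemma}[\cite{HK,CMG}; {\cite[Ch.~6]{EK}}]\label{lem:HK}
Let $(C_1,X_1)$ and $(C_2,X_2)$ be independent given a time-sharing variable, and let them meet the power constraints. Define, conditionally on that variable,
\begin{align*}
a_i&=I(X_i;Y_i|C_1,C_2), & b_i&=I(X_i;Y_i|C_j),\\
e_i&=I(X_i,C_j;Y_i|C_i), & g_i&=I(X_i,C_j;Y_i).
\end{align*}
Then $\mathcal C$ contains every nonnegative pair that satisfies, for $i=1,2$,
\begin{equation}\label{eq:seven}
R_i\le b_i,\quad R_1+R_2\le g_i+a_j,\quad R_1+R_2\le e_1+e_2,\quad 2R_i+R_j\le g_i+a_i+e_j .
\end{equation}
\end{lemma}

In Gaussian HK coding, $X_i$ is the sum of a public codeword $C_i\sim\CN(0,Q_i-K_i)$ and an independent private codeword with covariance $K_i$. Writing $\Sigma_i=I+B_i[K_i]$ and $\sigma_i=\ell(\Sigma_i)$, we have
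\begin{equation}\label{eq:gauss}
\begin{aligned}
a_i&=\ell(\Sigma_j+A_i[K_i])-\sigma_j, & e_i&=\ell(I+B_j[Q_j]+A_i[K_i])-\sigma_j,\\
b_i&=\ell(\Sigma_j+A_i[Q_i])-\sigma_j, & g_i&=\ell(I+B_j[Q_j]+A_i[Q_i])-\sigma_j .
\end{aligned}
\end{equation}

\begin{defn}
The region $\mathcal G$ is the union of the polytopes given by \eqref{eq:seven} and \eqref{eq:gauss} over all $0\preceq K_i\preceq Q_i$ with $\tr Q_i\le1$. The larger region $\mathcal G_{\rm ts}$ is obtained by averaging \eqref{eq:gauss} over finitely many choices of the matrices, with only the average of $\tr Q_i$ constrained. The \emph{gap} $\Delta$ is the infimum of those $\gamma\ge0$ for which
\[
(R_1,R_2)\in\mathcal C\ \Longrightarrow\ \big((R_1-\gamma)^+,(R_2-\gamma)^+\big)\in\mathcal G .
\]
The gap $\Delta_{\rm ts}\le\Delta$ is defined in the same way with $\mathcal G_{\rm ts}$.
\end{defn}

\begin{lemma}[\cite{KVgap}; {\cite[Lemmas 1 and 2]{KV}}]\label{lem:const}
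The single choice $Q_i=I/M_i$, $K_i=\Lambda_i/M_i$ achieves a gap that is bounded by a function of the numbers of antennas.
\end{lemma}

\subsection{Entropy approximations}

Three lemmas are needed for the converse. All sequences have finite second moments. The first lemma is the usual submodularity bound for sums.

\begin{lemma}\label{lem:pert}
Let $V,Z,D$ be independent given $U$. Let $Z$ be i.i.d.\ $\CN(0,\Omega)$ and independent of $U$, with $\Omega\succ0$. If $\Cov(D|U)\preceq\tau\Omega$, then
\[
h(V+Z+D|U)\le h(V+Z|U)+O(\tau).
\]
\end{lemma}
\begin{IEEEproof}
The difference of the two entropies is $I(D;V+Z+D|U)\le I(D;Z+D|U)\le\ell((1+\tau)\Omega)-\ell(\Omega)$.
\end{IEEEproof}

The second lemma finds one Gaussian input that does at least as well as a given input in several entropy differences simultaneously.

\begin{lemma}\label{lem:match}
Let $X=X^\circ+W$ and $S=BX+Z$. Here $W$ is i.i.d.\ Gaussian with nonsingular covariance, $Z$ is i.i.d.\ $\CN(0,I)$, and $W$, $Z$ and $(X^\circ,U)$ are independent. Let $L_1,L_2$ have full row rank, with the row space of $L_1$ contained in that of $L_2$. Then there is a matrix $0\preceq K\preceq\Cov(X|U)$ such that, with $\Sigma=I+B[K]$,
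\begin{align}
h(L_kX|U)-h(S|U)&\le\ell(L_k[K])-\ell(\Sigma),\qquad k=1,2,\label{eq:m1}\\
h(TS|U)-h(S|U)&\le\ell(T[\Sigma])-\ell(\Sigma)\label{eq:m2}
\end{align}
for every $T$ of full row rank.
\end{lemma}
\begin{IEEEproof} See Appendix~\ref{app:match}. \end{IEEEproof}

The third lemma divides the receive space into a part where the signal dominates and a part where the noise does.

\begin{defn}
Let $G\succeq0$ and $\Omega\succ0$. A \emph{$\tau$-split} of $(G,\Omega)$ is a square matrix $T$ with $|\det T|=1$ whose rows are divided into blocks $T^+$ and $T^-$ such that
\[
T^+[\Omega]\preceq\tau\,T^+[G],\qquad T^-[G]\preceq\tau\,T^-[\Omega].
\]
\end{defn}

\begin{lemma}\label{lem:split}
(a) If $T$ is a $\tau$-split of $(G,\Omega)$ and $\tau\le1/8$, then
\[
\ell(T^+[G])+\ell(T^-[\Omega])\le\ell(G+\Omega)+O(\tau).
\]
(b) Let $\Omega\succeq I$ and $0<\delta\le1/2$. Suppose that no eigenvalue of $G$ or of $\Omega^{-1}G$ lies in $(\delta,1/\delta)$. Then $(G,I)$ and $(G,\Omega)$ have $2\delta$-splits $T$ and $\tilde T$ such that the row space of $\tilde T^+$ is contained in that of $T^+$.
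\end{lemma}
\begin{IEEEproof} See Appendix~\ref{app:split}. \end{IEEEproof}

\section{The Capacity Region to Within a Vanishing Gap}\label{sec:main}

\begin{defn}
Let $\delta$ be the largest value of $\min\{\lambda,1/\lambda\}$ as $\lambda$ ranges over the nonzero eigenvalues of the six matrices
\begin{equation}\label{eq:six}
A_iA_i^\dagger,\qquad A_i[\Lambda_i],\qquad \Omega_i^{-1}A_i[\Lambda_i],\qquad i=1,2 .
\end{equation}
We disregard the trivial channel with $A_1=A_2=0$, so that $0<\delta\le1$.
\end{defn}

These eigenvalues are the SNRs of the direct link, the SNRs of a private signal that reaches the other receiver at the noise floor, and the SINRs of that private signal under full interference.

\begin{thm}\label{thm:main}
There is a constant $c$, depending only on the numbers of antennas, such that every two-user MIMO IC satisfies
\[
\Delta\le c\,\delta^{1/3}.
\]
This gap is attained using only private covariances with $K_i\preceq c\,\delta^{-1/3}\Lambda_i$.
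\end{thm}

\begin{IEEEproof}[Proof (Outline)]
If $\delta$ is bounded away from zero, this is Lemma~\ref{lem:const}. Otherwise put $\eps=\delta^{1/3}$ and take any good code. We construct from it matrices $Q_i,K_i$ and real numbers $t_1,t_2$ such that
\begin{equation}\label{eq:four}
R_i\le\min\{\,b_i,\ \ g_i-t_j,\ \ a_i+t_i,\ \ e_i+t_i-t_j\,\}+O(\eps),\qquad i=1,2.
\end{equation}
The number $t_i$ plays the part of the public rate of user $i$. Adding these inequalities so as to cancel $t_1$ and $t_2$ gives \eqref{eq:seven} up to $O(\eps)$.

To obtain \eqref{eq:four}, we condition on genies with noise covariance $\Lambda_i/\eps$. They are weak enough to reveal almost nothing beyond what the interference reveals. Given the genies, each output entropy splits into an entropy of the desired signal and an entropy of the interference plus noise. Lemma~\ref{lem:match} replaces both by Gaussian entropies, and Lemma~\ref{lem:split} reassembles them. Appendix~\ref{app:main} has the details.
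\end{IEEEproof}

Each user contributes at most $3\min\{M_i,N_i\}$ nonzero eigenvalues to \eqref{eq:six}, and each of them is proportional to $\rho_{ii}$. The gap is therefore small outside a set of direct-link strengths whose size in dB does not depend on the channel.

\begin{cor}
Fix the matrices $H_{ij}$, the strengths $\rho_{12},\rho_{21}$ and a number $0<\gamma<c$. For each user there are at most $3\min\{M_i,N_i\}$ intervals, each of length $6\log(c/\gamma)$, such that $\Delta\le\gamma$ whenever $\log\rho_{11}$ and $\log\rho_{22}$ avoid their respective intervals.
\end{cor}

We turn to the scaling that defines the GDoF region.

\begin{thm}\label{thm:exp}
Fix arbitrary matrices $H_{ij}$, and let $\log\rho_{ij}/\log\rho\to\alpha_{ij}\ge0$ as $\rho\to\infty$ for all four links. If
\begin{equation}\label{eq:cond}
\alpha_{ii}\notin\{0,\ \alpha_{ij},\ \alpha_{12}+\alpha_{21}\},\qquad i=1,2,
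\end{equation}
then $\Delta=O(\rho^{-\nu})$ for some $\nu>0$ that depends only on the exponents.
\end{thm}
\begin{IEEEproof} See Appendix~\ref{app:exp}. \end{IEEEproof}

\begin{rem}
Theorem~1 of \cite{KV} describes $\mathcal C$ with an error $o(\log\rho)$, and Lemma~\ref{lem:const} does so with an error $O(1)$. Under \eqref{eq:cond} the error is $O(\rho^{-\nu})$ along the whole boundary, corners included. Weak, mixed and strong interference are all covered, and so are cross links at the noise level.
\end{rem}

\begin{rem}
The conventional DoF scaling, in which all exponents equal one, violates \eqref{eq:cond}. Theorem~\ref{thm:main} still applies to it. If $\rho_{11}=\rho_{22}=\rho$ and $\rho_{12}=\rho_{21}=x\rho$, the eigenvalue estimates of Appendix~\ref{app:exp} give $\limsup_{\rho\to\infty}\Delta=O(\min\{x,1/x\}^{1/3})$.
\end{rem}

\section{The Sum Capacity of the $(N,N,N,N)$ MIMO IC}\label{sec:square}

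Theorem~\ref{thm:main} reduces the constant term of any weighted sum capacity to an optimization over four matrices. We carry this out in the moderate interference regime.

\begin{cor}\label{cor:square}
Let all four matrices $H_{ij}$ be invertible and of size $N\times N$, and put $d_{ij}=|\det H_{ij}|^{1/N}$. Let $\rho_{11}=\rho_{22}=\rho$ and $\rho_{12}=\rho_{21}=\rho^\alpha$, with $2/3<\alpha<1$. The sum capacity is
\[
N(2-\alpha)\log\rho+2N\log\frac{d_{11}d_{22}}{d_{12}+d_{21}}-N\log N+o(1).
\]
\end{cor}

\begin{IEEEproof}
Here $\delta$ is of order $\rho^{-(1-\alpha)}$. By Theorem~\ref{thm:main} it suffices to maximize the sum rate in $\mathcal G$ over matrices with $\Sigma_i\lesssim\rho^{(1-\alpha)/3}I$. For these,
\begin{align*}
g_i&\le N\log(\rho\,d_{ii}^2/N)-\sigma_j+o(1),\\
a_j&\le N\log(\rho^{1-\alpha}d_{jj}^2/d_{ji}^2)+\ell\big(\Sigma_j-(1-o(1))I\big)-\sigma_i .
\end{align*}
Put $x_i=\tr(\Sigma_i^{-1})/N$ and $R_0=N\log(\rho^{2-\alpha}d_{11}^2d_{22}^2/N)$. The inequality between arithmetic and geometric means gives
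\begin{equation}\label{eq:sq}
g_i+a_j\le R_0+2N\log\frac{\sqrt{x_i(1-x_j+o(1))}}{d_{ji}}+o(1),\qquad i=1,2 .
\end{equation}
By the Cauchy-Schwarz inequality, the two square roots sum to at most $1+o(1)$. The smaller of the two bounds is thus at most $R_0-2N\log(d_{12}+d_{21})+o(1)$.

Conversely, take $Q_i=I/N$ and $\Sigma_i=I/x_i$ with $x_i=d_{ji}/(d_{12}+d_{21})$. Both bounds in \eqref{eq:sq} then attain this value up to $o(1)$. The remaining bounds on $R_i$, $R_1+R_2$ and $2R_i+R_j$ have leading terms $N\log\rho$, $2N\alpha\log\rho$ and $2N\log\rho$. They are inactive at $R_1=R_2$ because $\alpha>2/3$.
\end{IEEEproof}

\begin{rem}
When $d_{12}=d_{21}$, the outer bound used in \cite{KV} exceeds the sum capacity by $N\log(4N)+o(1)$. For $N=1$ this is one bit per user. In this regime the gap of \cite{ETW} is therefore due to the outer bound, and the scheme of \cite{ETW} is asymptotically optimal.
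\end{rem}

\section{Can the Conditions on the Exponents Be Removed?}\label{sec:sharp}

We give three SISO channels on which $\Delta$ does not vanish. Each violates exactly one of the six conditions in \eqref{eq:cond}, and each a condition of a different kind. In the two examples all $H_{ij}$ equal one.

\begin{ex}[$\alpha_{11}=0$]
Let $\rho_{11}=1$, $\rho_{12}=\rho_{21}=\rho$ and $\rho_{22}=\rho^{3/2}$. Put $J=1/\Sigma_2$. Then \eqref{eq:gauss} gives $b_1\le J$ and
\[
g_1+a_2\le\log(2+\rho)+\log\big(J+\sqrt\rho\,(1-J)\big)\le\tfrac32\log\rho-J+o(1).
\]
Hence $2R_1+R_2\le\frac32\log\rho+o(1)$ on $\mathcal G$.

The choice $(Q_1,K_1,Q_2,K_2)=(4,0,1,1/\rho)$ achieves $(\log3,\frac32\log\rho-\log6)$ up to $o(1)$. Use it a quarter of the time, and let user 2 transmit alone otherwise. This meets the power constraints and exceeds the bound by $\frac14\log\frac32-o(1)$.
\end{ex}

\begin{ex}[$\alpha_{11}=\alpha_{12}$]
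Let $\rho_{11}=4\rho$, $\rho_{12}=\rho_{22}=\rho$ and $\rho_{21}=\sqrt\rho$. Put $J_i=1/\Sigma_i$. For large $\rho$ we have $e_1\le\log\big((1+\sqrt\rho)J_2/J_1\big)$, and \eqref{eq:gauss} gives
\begin{align*}
g_2+a_1&\le\log(2\rho)+4(1-J_1)J_2+o(1),\\
g_2+a_2+e_1&\le\log(2\rho^2)+\log\big(J_1(1-J_2)+\rho^{-1/2}\big)+o(1).
\end{align*}
On $\mathcal G$, the inequality $R_1+2R_2\ge\log(2\rho^2)-t$ therefore forces $1-J_1$ and $J_2$ to be at most $t+o(1)$. It follows that $R_1+R_2\le\log(2\rho)+4t^2+o(1)$.

With $Q_1=Q_2=1$, the choices $(K_1,K_2)=(\rho^{-1},\rho^{-1/2})$ and $(0,\rho^{-1/4})$ achieve $(\log36,\log(\rho/12))$ and $(\log2,\log\rho)$ up to $o(1)$. Mixing them with weights $\theta$ and $1-\theta$ gives $t=\theta\log8$ and a sum rate of $\log(2\rho)+\theta\log\frac32$. For $\theta=1/100$ this exceeds the bound by a constant.
\end{ex}

In both examples the loss comes from forbidding time sharing. One might therefore expect that $\Delta_{\rm ts}\to0$ for all exponents. The finite-SNR example of \cite{Wyd} refutes this when all exponents are zero. The next theorem refutes it for positive exponents, and supplies the third channel.

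\begin{thm}\label{thm:counter}
There are constants $\beta,\kappa>0$ such that the SISO IC with
\[
|A_1|^2=\rho^3,\qquad |B_1|^2=\rho^2,\qquad |B_2|^2=\kappa\rho,\qquad |A_2|^2=\beta\rho^2
\]
satisfies $\liminf_{\rho\to\infty}\Delta_{\rm ts}>0$.
\end{thm}
\begin{IEEEproof} See Appendix~\ref{app:counter}. \end{IEEEproof}

\begin{rem}
The construction was suggested by \cite{Wyd}, where non-Gaussian inputs are also used for a fraction of the time alongside a strong Gaussian public codeword. That paper uses Hermite perturbations. Here user 2 sends rare pulses, which receiver 1 separates from the bounded private signal of user 1. At receiver 2 the pulses are added to a much stronger Gaussian codeword, so their shape costs less than power control would.
\end{rem}

\section{Conclusion}\label{sec:concl}

For arbitrary antennas and channel matrices, and for all exponents satisfying \eqref{eq:cond}, the capacity region of the MIMO IC coincides with the Gaussian HK region up to a polynomially vanishing error. Each kind of condition in \eqref{eq:cond} is needed, and time sharing does not remove the need for an exclusion. We have not determined the constant term of the capacity region on the excluded hyperplanes, where Theorem~\ref{thm:counter} shows that non-Gaussian inputs can be necessary. Nor do we claim that the exponent $1/3$ in Theorem~\ref{thm:main} is optimal.

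\appendices

\section{Proof of Lemma~\ref{lem:match}}\label{app:match}

\emph{Stam's inequality.} The score of $S$ given $U$ is $\mathbb E[Z|S,U]$, up to sign. The conditional Fisher information matrix of $S$, averaged over time, is therefore
\[
J=I-B[\Cov(X|S,U)]\succ0 .
\]
Stam's inequality \cite{Stam,DCT} says that a vector in $\mathbb C^d$ with Fisher information matrix $J'$ has total entropy at least $-d\log(\tr J'/d)$ in our normalization. Apply it to $J^{1/2}S$ for each value of $U$, and use Jensen's inequality. This gives
\begin{equation}\label{eq:stam}
h(S|U)\ge-\ell\big(I-B[\Cov(X|S,U)]\big).
\end{equation}
The same holds with $U$ enlarged by any function of $X$. Equality holds for i.i.d.\ proper Gaussian variables.

Next write $S=(S_1,S_2)$ in any basis, and express $J$ in that basis. The score of $S_1$ given $(S_2,U)$ is the first block of the score of $S$ given $U$. Hence $h(S_1|S_2,U)\ge-\ell(J_{11})$, again with equality in the Gaussian case. Taking $S_2=TS$ shows that \eqref{eq:m2} holds for every $\Sigma$ with $J\preceq\Sigma^{-1}$.

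\emph{Construction of $K$.} Choose coordinates $X=(x_1,x_2,x_3)$ in which $L_1X=x_1$ and $L_2X$ is an invertible transform of $(x_1,x_2)$. That transform shifts both sides of \eqref{eq:m1} equally, so we may take it to be the identity. Put
\[
P=\Cov(X|U),\qquad E=\Cov(X|S,U),\qquad F=\Cov(X|S,U,x_1).
\]
Then $F\preceq E$, and the first block row and column of $F$ vanish. Conditioning further on $X^\circ$ shows that $E_{11}\succ0$ and $F_{22}\succ0$.

For $G\succeq0$ with $G_{kk}\succ0$, let $\langle G\rangle_k=G_{\cdot k}G_{kk}^{-1}G_{k\cdot}$. This matrix satisfies $0\preceq\langle G\rangle_k\preceq G$ and has the same $k$th diagonal block as $G$. Define
\[
\hat F=\langle F\rangle_2\preceq F,\qquad \hat E=\langle E-F\rangle_1+\hat F\preceq E .
\]
We have $\hat E_{11}=E_{11}$ and $\hat F_{22}=F_{22}$. The Schur complement of the first block in $\hat E$ is $\hat F$, and the rank of $\hat E$ is the dimension of $(x_1,x_2)$.

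Linear estimation gives $E\preceq(P^{-1}+B^\dagger B)^{-1}$. Consequently
\[
K=\hat E^{1/2}\big(I-\hat E^{1/2}B^\dagger B\hat E^{1/2}\big)^{-1}\hat E^{1/2}
\]
is well defined and satisfies $0\preceq K\preceq P$. Indeed $K^{-1}=\hat E^{-1}-B^\dagger B\succeq P^{-1}$ for invertible $\hat E$, and the general case follows by continuity.

Let $X^*\sim\CN(0,K)$ and $S^*=BX^*+Z$. By construction,
\[
\Cov(X^*|S^*)=\hat E,\qquad \Cov(X^*|S^*,x_1^*)=\hat F .
\]
Since $K$ has the same range as $\hat E$, the block $x_3^*$ is a linear function of $(x_1^*,x_2^*)$.

\emph{The inequalities.} We have $\Sigma^{-1}=I-B[\hat E]\succeq J$, which proves \eqref{eq:m2}. The maximum entropy bound and \eqref{eq:stam} give
\begin{align*}
h(x_1|U)-h(S|U)&=h(x_1|S,U)-h(S|x_1,U)\\
&\le\ell(E_{11})+\ell(I-B[F])\\
&\le\ell(\hat E_{11})+\ell(I-B[\hat F])=h(x_1^*)-h(S^*).
\end{align*}
Finally, $h(S|x_1,x_2,U)\ge h(Z)=0$, with equality for the Gaussian variables. Hence
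\begin{align*}
h(x_1,x_2|U)-h(S|U)&\le h(x_1|S,U)+h(x_2|x_1,S,U)\\
&\le\ell(\hat E_{11})+\ell(\hat F_{22})=h(x_1^*,x_2^*)-h(S^*).
\end{align*}
These are the two cases of \eqref{eq:m1}.

\section{Proof of Lemma~\ref{lem:split}}\label{app:split}

(a) Multiply the blocks of $T$ on the left by $(T^+[G])^{-1/2}$ and $(T^-[\Omega])^{-1/2}$, and call the result $R$. The diagonal blocks of $R[G+\Omega]$ are then at least $I$. Its off-diagonal block is
\[
D=(R^+G^{1/2})(R^-G^{1/2})^\dagger+(R^+\Omega^{1/2})(R^-\Omega^{1/2})^\dagger .
\]
In each product one factor has norm at most $1$ and the other has norm at most $\sqrt\tau$. Thus $\|D\|^2\le4\tau\le1/2$, and
\[
\ell(G+\Omega)-\ell(T^+[G])-\ell(T^-[\Omega])=\ell(R[G+\Omega])\ge\ell(I-D^\dagger D)\ge-O(\tau).
\]

(b) Diagonalizing $G$ and $\Omega$ simultaneously gives a $\delta$-split $\tilde T$. Let $\mathcal W$ be the column space of $(\tilde T^+)^\dagger$. Since $\Omega\succeq I$, the Hermitian form $\Phi=G-(2\delta)^{-1}I$ is positive definite on $\mathcal W$.

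Let $r$ be the number of eigenvalues of $G$ that are at least $1/\delta$, and let $\mathcal W^-$ be the span of the other eigenvectors. Then $\Phi$ has exactly $r$ positive eigenvalues and is negative definite on $\mathcal W^-$. By Sylvester's law of inertia, $\mathcal W$ extends to an $r$-dimensional subspace $\mathcal W^+$ on which $\Phi$ is positive definite. This subspace is a complement of $\mathcal W^-$. Take bases of $\mathcal W^\pm$ as the columns of $(T^\pm)^\dagger$, scaled so that $|\det T|=1$.

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Put $\eps=\delta^{1/3}$. By Lemma~\ref{lem:const} we may assume that $\eps$ is smaller than any prescribed constant. We use repeatedly that $\delta/\eps^2\le\eps$. Lemma~\ref{lem:split}(b) provides, for each user $i$,
\begin{itemize}
\item a $2\delta$-split $T_b$ of $(A_iA_i^\dagger,I)$,
\item a $2\delta$-split $T_a$ of $(A_i[\Lambda_i],I)$,
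\item a $2\delta$-split $T_e$ of $(A_i[\Lambda_i],\Omega_i)$,
\end{itemize}
such that the row space of $T_e^+$ is contained in that of $T_a^+$. The matrices $L_1=T_e^+A_i$ and $L_2=T_a^+A_i$ have full row rank, and their row spaces are nested.

\emph{Step 1: Smoothing and genies.} Let $(R_1,R_2)\in\mathcal C$. Take a code with inputs $X_1^\circ,X_2^\circ$ that is long and reliable enough for Fano's inequality to give
\[
R_i\le h(A_iX_i^\circ+B_jX_j^\circ+Z_i)-h(B_jX_j^\circ+Z_i)+\eps .
\]
Let $W_i\sim\CN(0,\eps\Lambda_i)$ and $W_i'\sim\CN(0,\Lambda_i/\eps)$ be new independent i.i.d.\ sequences. From now on, let
\[
X_i=X_i^\circ+W_i,\qquad U_i=X_i^\circ+W_i',\qquad S_i=B_iX_i+Z_j,\qquad Y_i=A_iX_i+S_j,
\]
and put $s_i=h(S_i)$ and $s_i'=h(S_i|U_i)$. Adding the $W$'s does not decrease the first entropy in Fano's bound. By Lemma~\ref{lem:pert}, it increases the second by $O(\eps)$ at most. Hence
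\begin{equation}\label{eq:G}
R_i\le h(Y_i)-s_j+O(\eps).
\end{equation}

Since $\Cov(X_i^\circ)\preceq I$, linear estimation gives
\begin{equation}\label{eq:cov}
P_i:=\Cov(X_i|U_i)\lesssim\Lambda_i/\eps,\qquad \Cov(S_i|U_i)\lesssim I/\eps,\qquad \Cov(X_i^\circ|S_i)\lesssim\Lambda_i .
\end{equation}
The last bound implies
\[
I(X_i^\circ;U_i|S_i)\le\ell\big(\Cov(X_i^\circ|S_i)+\Lambda_i/\eps\big)-\ell(\Lambda_i/\eps)=O(\eps).
\]
Therefore $I(Y_i;U_i)\le I(X_i^\circ;U_i)\le s_i-s_i'+O(\eps)$. By the independence of the two users, both $I(Y_i;U_j)$ and $I(Y_i;U_j|U_i)$ are at most $I(S_j;U_j)=s_j-s_j'$. Substituting in \eqref{eq:G}, we obtain
\begin{align}
R_i&\le h(Y_i|U_j)-s_j'+O(\eps),\label{eq:B}\\
R_i&\le h(Y_i|U_1,U_2)+s_i-s_i'-s_j'+O(\eps),\label{eq:A}\\
R_i&\le h(Y_i|U_i)+s_i-s_i'-s_j+O(\eps).\label{eq:E}
\end{align}

\emph{Step 2: Choice of the covariances.} Apply Lemma~\ref{lem:match} to $X_i,S_i,U_i,L_1,L_2$, and call the resulting matrix $K_i^\circ\preceq P_i$. Put
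\[
K_i=K_i^\circ+\eps\Lambda_i,\qquad Q_i=\Cov(X_i)+\eps I,\qquad t_i=s_i-\sigma_i .
\]
Then $K_i\preceq Q_i$ and $\tr Q_i\le1+O(\eps)$. Moreover,
\begin{equation}\label{eq:reg}
\eps\Lambda_i\preceq K_i\lesssim\Lambda_i/\eps,\qquad \eps I\preceq Q_i\lesssim I,\qquad I\preceq\Sigma_i\lesssim I/\eps .
\end{equation}
Passing from $K_i^\circ$ to $K_i$ increases $\sigma_i$ by $O(\eps)$ at most. So for $k=1,2$ and every $T$ of full row rank,
\begin{align}
h(L_kX_i|U_i)-s_i'&\le\ell(L_k[K_i])-\sigma_i+O(\eps),\label{eq:M1}\\
h(TS_i|U_i)-s_i'&\le\ell(T[\Sigma_i])-\sigma_i+O(\eps).\label{eq:M2}
\end{align}

\emph{Step 3: The four bounds in \eqref{eq:four}.} The maximum entropy bound turns \eqref{eq:G} into $R_i\le g_i-t_j+O(\eps)$. For the other three bounds we use $h(Y_i|\cdot)\le h(T^+Y_i|\cdot)+h(T^-Y_i|\cdot)$, which holds because $|\det T|=1$.

\emph{The bound $b_i$.} Take $T=T_b$. By \eqref{eq:cov} and \eqref{eq:reg},
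\[
T^+[\Cov(S_j|U_j)]\lesssim(\delta/\eps^2)\,T^+[A_i[Q_i]],\qquad \Cov(T^-A_iX_i)\lesssim\delta\,T^-[I].
\]
The maximum entropy bound for $T^+Y_i$, and Lemma~\ref{lem:pert} with $Z=T^-Z_i$ for $T^-Y_i$, give
\[
h(Y_i|U_j)\le\ell(T^+[A_i[Q_i]])+h(T^-S_j|U_j)+O(\eps).
\]
Insert this in \eqref{eq:B} and use \eqref{eq:M2} for user $j$:
\[
R_i\le\ell(T^+[A_i[Q_i]])+\ell(T^-[\Sigma_j])-\sigma_j+O(\eps).
\]
By \eqref{eq:reg}, $T$ is an $O(\eps)$-split of $(A_i[Q_i],\Sigma_j)$. Lemma~\ref{lem:split}(a) now yields $R_i\le b_i+O(\eps)$.

\emph{The bound $a_i+t_i$.} Take $T=T_a$. By \eqref{eq:cov},
\[
\Cov(T^+S_j|U_j)\lesssim(\delta/\eps^2)\Cov(L_2W_i),\qquad \Cov(T^-A_iX_i|U_i)\lesssim(\delta/\eps)\,T^-[I].
\]
Apply Lemma~\ref{lem:pert} to $T^+Y_i$ with $Z=L_2W_i$, and to $T^-Y_i$ with $Z=T^-Z_i$. This gives
\[
h(Y_i|U_1,U_2)\le h(L_2X_i|U_i)+h(T^-S_j|U_j)+O(\eps).
\]
Insert this in \eqref{eq:A}, and use \eqref{eq:M1} for user $i$ and \eqref{eq:M2} for user $j$:
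\[
R_i\le t_i+\ell(T^+[A_i[K_i]])+\ell(T^-[\Sigma_j])-\sigma_j+O(\eps).
\]
By \eqref{eq:reg}, $T$ is an $O(\eps)$-split of $(A_i[K_i],\Sigma_j)$. Hence $R_i\le a_i+t_i+O(\eps)$.

\emph{The bound $e_i+t_i-t_j$.} Take $T=T_e$ and $\Omega=I+B_j[Q_j]$. Then $\Cov(S_j)\preceq\Omega$ and $\eps\Omega_i\preceq\Omega\lesssim\Omega_i$. It follows that
\[
\Cov(T^+S_j)\lesssim(\delta/\eps)\Cov(L_1W_i),\qquad T^-[A_i[P_i]]\lesssim(\delta/\eps^2)\,T^-[\Omega].
\]
Lemma~\ref{lem:pert} with $Z=L_1W_i$ for $T^+Y_i$, and the maximum entropy bound for $T^-Y_i$, give
\begin{equation}\label{eq:esplit}
h(Y_i|U_i)\le h(L_1X_i|U_i)+\ell(T^-[\Omega])+O(\eps).
\end{equation}
Insert this in \eqref{eq:E} and use \eqref{eq:M1}:
\[
R_i\le t_i-s_j+\ell(T^+[A_i[K_i]])+\ell(T^-[\Omega])+O(\eps).
\]
Since $T$ is an $O(\eps)$-split of $(A_i[K_i],\Omega)$, we get $R_i\le e_i+t_i-t_j+O(\eps)$.

\emph{Step 4: Elimination.} Each inequality in \eqref{eq:seven} is, up to $O(\eps)$, a sum of at most three of the bounds \eqref{eq:four} in which $t_1$ and $t_2$ cancel. Divide all four matrices by a common factor $1+O(\eps)$ to restore the power constraints. This changes each quantity in \eqref{eq:gauss} by $O(\eps)$.

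Let $\gamma=O(\eps)$ be the largest error in the seven inequalities. Their right sides are nonnegative, so $((R_1-\gamma)^+,(R_2-\gamma)^+)$ satisfies them exactly. The bound on $K_i$ is contained in \eqref{eq:reg}.

\section{Proof of Theorem~\ref{thm:exp}}\label{app:exp}

\emph{A normal form.} At transmitter $i$, choose a basis whose first vectors span $\ker H_{ij}$. At receiver $i$, choose a basis whose last vectors span the range of $H_{ji}$. Both properties survive when a multiple of a row or column of $H_{ii}$ is added to a later one. By Gaussian elimination we may therefore assume that $H_{ii}$ has at most one nonzero entry in each row and in each column.

Write $X_i=v+u$, where $v\in\ker H_{ij}$ collects the first coordinates and $u=\Pi X_i$ collects the others. In these bases, and up to constant factors in the order $\preceq$, the following hold.
\begin{itemize}
\item $\Lambda_i$ is diagonal, with entries $1$ on $v$ and $(1+\rho_{ij})^{-1}$ on $u$.
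\item The noise covariance is the identity.
\item $\Omega_i$ is diagonal, with entries $1$ and $1+\rho_{ji}$.
\end{itemize}
Hence each nonzero eigenvalue in \eqref{eq:six} is within a constant factor of $\rho_{ii}$ divided by neither, one or both of $1+\rho_{ij}$ and $1+\rho_{ji}$. Its exponent is one of
\begin{equation}\label{eq:exps}
\alpha_{ii},\qquad\alpha_{ii}-\alpha_{ij},\qquad\alpha_{ii}-\alpha_{ji},\qquad\alpha_{ii}-\alpha_{12}-\alpha_{21}.
\end{equation}
By \eqref{eq:cond}, only the third can vanish. Let $\mu>0$ be smaller than the absolute value of every nonzero number in \eqref{eq:exps}, for both users. If $\alpha_{ii}\ne\alpha_{ji}$ for both users, Theorem~\ref{thm:main} gives $\Delta=O(\rho^{-\mu/3})$.

\emph{The case $\alpha_{ii}=\alpha_{ji}$.} We repeat Appendix~\ref{app:main} with $\delta=\rho^{-\mu}$ and $\eps=\delta^{1/4}$. A user with $\alpha_{ii}\ne\alpha_{ji}$ is treated exactly as before. For a user with $\alpha_{ii}=\alpha_{ji}$ we make the following changes, which handle $v$ by the maximum entropy bound alone.

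Replace $\Lambda_i$ by the diagonal matrix above. This alters only constants. The last exponent in \eqref{eq:exps} is now $-\alpha_{ij}$, so $\alpha_{ij}>\mu$ and $\Pi[\Lambda_i]\lesssim\delta I$.

The split $T_b$ is unchanged. Let $T_a^+$ select the receive coordinates in which the diagonal entry of $A_i[\Lambda_i]$ has a positive exponent. Let $T_e^+$ select those coordinates that carry a component of $u$ and in which the ratio of this entry to that of $\Omega_i$ has a positive exponent. After scaling, $T_a$ is an $O(\delta)$-split of $(A_i[\Lambda_i],I)$, and $T_e$ is an $O(\delta)$-split of $(A_i[\Pi[\Lambda_i]],\Omega_i)$. The matrix $L_1=T_e^+A_i$ acts only on $u$, and $L_2=T_a^+A_i$ is block diagonal with respect to $u$ and $v$.

Since $S_i$ does not involve $v$, we can apply Lemma~\ref{lem:match} to $u$ alone, with $L_1$ and the $u$-block of $L_2$. This gives $K_i^\circ\preceq\Pi[P_i]$. Define the block diagonal matrix
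\[
K_i=K_i^\circ+(I-\Pi)[P_i]+\eps\Lambda_i .
\]
Inequality \eqref{eq:M2} and the case $k=1$ of \eqref{eq:M1} hold as before. The case $k=2$ follows from subadditivity and the maximum entropy bound for the $v$-block. Moreover,
\[
(I-\Pi)[P_i]\preceq(1+\eps)P_i+(1+1/\eps)\Pi[P_i],\qquad \Pi[P_i]\lesssim(\delta/\eps)I .
\]
Hence $K_i\preceq Q_i:=\Cov(X_i)+c'\eps I$ for a suitable constant $c'\ge1$, and \eqref{eq:reg} holds.

Step 3 is unchanged except for its last bound. There we now take $T=T_e$ and
\[
G=A_i[\Pi[K_i]],\qquad \Omega=I+B_j[Q_j]+A_i[(I-\Pi)[K_i]],
\]
so that $G+\Omega=I+B_j[Q_j]+A_i[K_i]$ and $\Omega\succeq\eps\Omega_i$. We have
\[
\Cov(T^-Y_i|U_i)\preceq(1+\eps)T^-[\Omega]+(1+1/\eps)T^-[A_i[\Pi[P_i]]],
\]
and the last term is $\lesssim(\delta/\eps^3)T^-[\Omega]=\eps\,T^-[\Omega]$. Thus \eqref{eq:esplit} still holds. As $T^+A_i$ annihilates $v$, the matrix $T$ is an $O(\eps)$-split of $(G,\Omega)$, and the bound follows as before. Step 4 gives $\Delta=O(\rho^{-\mu/4})$.

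\section{Proof of Theorem~\ref{thm:counter}}\label{app:counter}

Let $0<\beta\le1$, $w=\beta^2/18$ and $\kappa=2/w$. We compare the two regions through the functional
\[
\Phi=(1+w)(R_1+R_2)+(2R_1+R_2)-(9+3w)\log\rho-\log(1+\beta).
\]

\emph{Gaussian inputs give $\Phi\le o(1)$.} Consider one time-sharing state, and put
\[
x=Q_1+\frac2\rho+\frac{\kappa Q_2}{\rho^2},\qquad y=Q_2,\qquad q=\rho^2K_1+\frac1\rho .
\]
Here $\Sigma_1=1+\rho^2K_1$ and $\Sigma_2=1+\kappa\rho K_2$. From \eqref{eq:gauss},
\begin{align*}
a_1&\le\log(\rho q), & e_1&=\log\big(\rho(q+\kappa y)\big)-\sigma_2, & g_1&\le\log(\rho^3x)-\sigma_2,\\
&& e_2&\le\log(\rho^2x)+\sigma_2-\sigma_1, & g_2&\le\log\big(\rho^2(x+\beta y)\big)-\sigma_1 .
\end{align*}
The bound on $e_2$ uses $\beta\rho^2K_2\le\rho(\Sigma_2-1)$. With $J=1/(1+q)$ we also have $-\sigma_1\le\log J+1/\rho$, $qJ=1-J$ and $\log(1-J)\le-J$.

Add the bounds $g_2+a_1$, $e_1+e_2$ and $g_1+a_1+e_2$ in \eqref{eq:seven} with weights $1$, $w$ and $1$. Then $\Phi$ is at most $O(1/\rho)$ plus the average over the states of
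\begin{equation}\label{eq:lag}
\log z+(2+w)\log x+w\big(\log(1+\kappa Jy)-\kappa J\big),\qquad z=\frac{x+\beta y}{1+\beta}.
\end{equation}

Put $t=(y-1)^+$ and $\varphi(t)=t^2/(1+t)$. Maximizing over $\kappa J\ge0$ bounds the last term of \eqref{eq:lag} by
\[
w\Big(\log(1+t)-\frac t{1+t}\Big)\le w\varphi(t).
\]
For $r>0$ we have $\log r\le r-1-\frac12\varphi(|r-1|)$. Furthermore, $\beta t\le(1+\beta)|z-1|+|x-1|$, so one of $|z-1|$ and $|x-1|$ is at least $\beta t/3$. Since $\frac12\varphi(\beta t/3)\ge w\varphi(t)$, expression \eqref{eq:lag} is at most
\[
(z-1)+(2+w)(x-1).
\]
By the power constraints, the average of this is at most $O(1/\rho)$.

\emph{Other inputs.} Let $U$ and $V$ be independent and of zero mean, with $\mathbb E|V|^2=1$. Let $U$ have finite variance and finite entropy, and let $W,G,Z$ be independent $\CN(0,1)$ variables. In Lemma~\ref{lem:HK} take
\[
C_1=W,\qquad X_1=W+\sqrt\kappa\,U/\rho,\qquad C_2=V,\qquad X_2=V+\rho^{-3/4}G .
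\]
The powers are $1+o(1)$, and scaling them down to one costs $o(1)$ in rate. The outputs are
\begin{align*}
Y_1&=\rho^{3/2}W+\sqrt{\kappa\rho}\,(U+V)+\sqrt\kappa\,\rho^{-1/4}G+Z_1,\\
Y_2&=\rho\,(W+\sqrt\beta\,V)+\sqrt\beta\,\rho^{1/4}G+\sqrt\kappa\,U+Z_2 .
\end{align*}
Define
\begin{align*}
u&=h(\sqrt\kappa\,U), & H&=h(U+V)-h(U),\\
m&=h(\sqrt\kappa\,U+Z)-u, & D&=\log(1+\beta)-h(W+\sqrt\beta\,V).
\end{align*}
Then $h(Y_1|X_1,C_2)=o(1)$ and $h(Y_2|X_2,C_1)=u+m$. Dropping independent summands from the other entropies gives, up to $o(1)$,
\begin{gather*}
a_1\ge\log\rho+u,\qquad e_1\ge\log\rho+u+H,\qquad g_1\ge b_1\ge3\log\rho,\\
e_2\ge2\log\rho-u-m,\qquad g_2\ge2\log\rho+\log(1+\beta)-D-u-m,
\end{gather*}
and $b_2\ge a_2\to\infty$.

Now share time between two choices of $(U,V)$, and denote averages by bars. Suppose that
\begin{equation}\label{eq:tie}
\bar H+\bar D=\log(1+\beta),\qquad \bar m\le\bar H .
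\end{equation}
Then $(R_1,R_2)=(3\log\rho-\bar H,\ 2\bar H-\bar m)$ satisfies \eqref{eq:seven} up to $o(1)$. Indeed, it meets the above estimates of $g_2+a_1$, $e_1+e_2$ and $g_1+a_1+e_2$ with equality. It has $R_1\le3\log\rho$, and the bounds that involve $a_2$ or $b_2$ have unbounded slack. For this pair,
\begin{equation}\label{eq:gain}
\Phi=w\bar H-\bar D-(2+w)\bar m .
\end{equation}

In the first choice, $V\sim\CN(0,1)$ and $U\sim\CN(0,k)$. Then $D=0$ and $0\le m\le H=\log(1+1/k)$, which tends to zero as $k\to\infty$.

For the second choice, fix a zero-mean $U_0$ with a smooth density supported in $\{|\zeta|<1/2\}$ and finite Fisher information $J_0$. Choose $0<p<1$ with $\log(1/p)\ge2J_0$, and let $U=U_0/\sqrt p$. Let $V$ be $0$ with probability $1-p$, and each of $\pm1/\sqrt p$ and $\pm\mathrm i/\sqrt p$ with probability $p/4$.

Since $V$ can be read off from $U+V$, the number $H$ is the discrete entropy of $V$. It satisfies $H\ge p\log(1/p)\ge2pJ_0$. The Fisher information of $U$ is $pJ_0$, and adding independent noise does not increase it. De Bruijn's identity therefore gives
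\[
m\le pJ_0/\kappa\le wH/4 .
\]
Finally, $V$ is bounded and proper, with zero mean and unit variance. For such an input, \cite{PV} gives
\[
h(W+\sqrt\beta\,V)=I(V;W+\sqrt\beta\,V)=\beta-\beta^2/2+o(\beta^2)\qquad(\beta\to0).
\]
Hence $0\le D=o(\beta^2)$. Fix $\beta$ so small that $D<wH/4$ and $\log(1+\beta)<H$.

For large $k$, condition \eqref{eq:tie} holds when the second choice is used for a suitable fraction of the time. As $k\to\infty$, this fraction tends to $\theta=\log(1+\beta)/(H+D)\in(0,1)$. The right side of \eqref{eq:gain} then tends to
\[
\theta\big(wH-D-(2+w)m\big)\ge\theta\,(wH/4-D)>0 .
\]
Fix $k$ large. For all large $\rho$, the region $\mathcal C$ contains a pair at which $\Phi$ exceeds a positive constant, whereas $\Phi\le o(1)$ on $\mathcal G_{\rm ts}$. This proves the theorem.

\end{document}
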